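\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{The speed of navigated range expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic speed of traveling waves in the growth-expansion model of bacterial chemotaxis, in which growing cells follow an attractant that they consume and that they sense only above a threshold. Let $A$ be the ratio of the ambient concentration to this threshold, and let $\chi$ be the ratio of the chemotactic coefficient to the cell diffusivity. For $\chi>1$, Narla, Cremer, and Hwa heuristically derived a formula for the speed, proportional to $\sqrt A$. We prove their formula for the minimal wave speed as $A\to\infty$, together with the sharp correction due to the carrying capacity. We also treat the remaining sensitivities, where new laws appear: the speed is of order $\sqrt A/\log A$ if $\chi=1$ and of order $A^{\chi/2}$ if $\chi<1$. In each case we construct a pushed wave with this speed and show that it converges, after scaling, to a Keller-Segel band.
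\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed of invasion in the growth-expansion model
\begin{equation}\label{e.GE}
\left\{\begin{aligned}
\rho_t+\chi\big(\rho\,(\log(1+a))_x\big)_x&=\rho_{xx}+\rho\Big(1-\frac\rho K\Big)\\
a_t&=d\,a_{xx}-\frac{\rho\,a}{1+a}
\end{aligned}\right.
\qquad\text{in }(0,\infty)\times\R .
\end{equation}
Here $\rho$ is a density of bacteria and $a$ is the concentration of an attractant, in units of the threshold below which it is poorly sensed. The constants $\chi,d,K>0$ are the chemotactic sensitivity, the diffusivity of the attractant, and the carrying capacity. Growth does not depend on $a$, so the attractant serves only as a guide. Cremer et al.~\cite{Cremer} showed experimentally that such a guide greatly accelerates the expansion of \emph{E.~coli}. The system~\eqref{e.GE} is the reduced form of their model studied by Narla, Cremer, and Hwa~\cite{NCH}.

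A \emph{traveling wave} is a positive classical solution that depends only on $x-ct$ and whose profile satisfies
\begin{equation}\label{e.limits}
(\rho,a)(-\infty)=(K,0)\qquad\text{and}\qquad(\rho,a)(+\infty)=(0,A),
\end{equation}
where $A>0$ is the ambient concentration. We write $c^*=c^*(A,K)$ for the infimum of the speeds of such waves. Linearizing ahead of the front gives the Fisher-KPP speed $2$ for every $A$. In contrast, for $\chi>1$, large $A$, and very large $K$, the analysis in~\cite{NCH} predicts the speed
\begin{equation}\label{e.NCH}
c\approx(\chi-1)\sqrt{\frac{A}{\chi-1+d}} .
\end{equation}
It also predicts that a finite capacity contributes a correction of relative size $A^2/K$, so that the speed peaks at an intermediate concentration. The derivation is heuristic and supported by simulations. To our knowledge, no proof has been given, even of the fact that $c^*$ is unbounded.

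We prove these predictions and extend them to every $\chi>0$. For fixed $\chi$ and $d$, we show that
\begin{equation}\label{e.law}
\frac1{(c^*)^2}\sim\frac{L(A)}{A}+\gamma\,\frac AK
\qquad\text{as }A\to\infty\text{ and }\frac KA\to\infty,
\end{equation}
where
\begin{equation}\label{e.L}
L(A)=\begin{cases}
b:=\dfrac{\chi-1+d}{(\chi-1)^2}&\text{if }\chi>1,\\[2mm]
\dfrac d4(\log A)^2&\text{if }\chi=1,\\[2mm]
\beta A^{1-\chi}&\text{if }\chi<1.
\end{cases}
\end{equation}
The positive constants $\beta$ and $\gamma$ depend only on $\chi$ and $d$ and are defined in Section~\ref{s.prelim}. When $\chi>1$ and $K\gg A^2$, the law~\eqref{e.law} reduces to~\eqref{e.NCH}. Outside the regime in~\eqref{e.law}, we show that $c^*$ stays bounded.

\subsection*{Heuristics and overview of the results}
Suppose that $c$ and $A$ are large. On the length scale $1/c$, growth is negligible, and where $a\gg1$ the sensing is logarithmic and the uptake is saturated. We therefore expect that $\rho\approx c^2A\,U$ and $a\approx A\,V$, where $(U,V)$ is a traveling band of the original Keller-Segel model~\cite{KS}, with speed and mass one. New cells are produced in the band at the net rate
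\[
\int\rho-\frac1K\int\rho^2\approx cA-\frac{c^3A^2}K\int U^2 .
\]
At the rear of the band the attractant falls below the threshold, and cells are left behind. The density there is roughly $c^2U/V$, evaluated where $V=1/A$, and this value of $U/V$ is asymptotic to $L(A)$. Thus cells leak out at the rate $c^3L(A)$. Equating the two rates gives~\eqref{e.law} with $\gamma=\int U^2$. For $\chi>1$, this balance between growth and leakage is the idea of~\cite{NCH}.

Our results are stated in Section~\ref{s.main}. In brief:
\begin{description}
\item[Theorem~\ref{t.exist}] Traveling waves exist for all parameters, and $2\le c^*\le2(1+A)^{\chi/2}$.
\item[Theorem~\ref{t.main}] The law~\eqref{e.law} holds. It is realized by pushed waves, which converge to the band.
\item[Corollary~\ref{c.iff}] The minimal speed diverges if and only if both $A$ and $K/A$ do.
\end{description}

\section{Background and main results}\label{s.main}

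Throughout, $\chi>0$ and $d>0$ are fixed, and all constants may depend on them.

\subsection{Preliminaries: bands and pushed waves}\label{s.prelim}
A \emph{band} is a pair $(U,V)$ such that $V\in C^2(\R)$ is nondecreasing, $V(-\infty)=0$, $V(+\infty)=1$, and, for some $B>0$,
\begin{equation}\label{e.band}
dV''+V'=U=Be^{-z}V^\chi\qquad\text{in }\R .
\end{equation}
Where $V>0$, the last identity is the zero flux condition $U'+U-\chi UV'/V=0$. Bands are classical for $\chi>1$; see~\cite{KS,NagaiIkeda,Wang}. We need the following form of their classification, which is proved in Section~\ref{s.technical}.

\begin{lemma}\label{l.band}
Up to translation, there is exactly one band $(U_*,V_*)$. The function $U_*$ is bounded and integrable. Moreover:
\begin{enumerate}[(i)]
\item if $\chi>1$, then $V_*>0$ and $U_*/V_*\to b$ as $z\to-\infty$;
\item if $\chi=1$, then $V_*>0$ and $U_*/V_*\to\infty$ as $z\to-\infty$;
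\item if $\chi<1$, then $\{V_*>0\}=(0,\infty)$ after a translation.
\end{enumerate}
\end{lemma}

When $\chi<1$, we use the translation in (iii) and let $\beta$ be the corresponding value of $B$. For all $\chi$ and for $A>1$, we set
\[
\gamma=\int_\R U_*^2\qquad\text{and}\qquad c_0=c_0(A,K)=\Big(\frac{L(A)}A+\gamma\frac AK\Big)^{-1/2}.
\]
A wave is called \emph{pushed} if $c>2$ and $\rho$ has the faster of the two possible decay rates, that is, $\rho'/\rho\to-(c+\sqrt{c^2-4})/2$ at $+\infty$.

\subsection{The speed law}
Our first result needs no assumption on the parameters.

\begin{theorem}\label{t.exist}
Fix $A,K>0$. Every traveling wave has speed $c\ge2$, and there is a traveling wave of speed $c$ for every $c\ge2(1+A)^{\chi/2}$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{t.main}
For each $\tau\in(0,1)$ there is $N$ such that, whenever $A\ge N$ and $K\ge NA$:
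\begin{enumerate}[(i)]
\item there is no traveling wave with speed $c\le(1-\tau)c_0$;
\item there is a traveling wave with speed $c$ for every $c\ge(1+\tau)c_0$;
\item there is a pushed wave, and every pushed wave satisfies $|c/c_0-1|<\tau$.
\end{enumerate}
Further, if $(c_n,\rho_n,a_n)$ are pushed waves with $A_n\to\infty$ and $K_n/A_n\to\infty$, then, after translation,
\begin{equation}\label{e.shape}
\frac{\rho_n(z/c_n)}{c_n^2A_n}\to U_*(z)\quad\text{and}\quad\frac{a_n(z/c_n)}{A_n}\to V_*(z)\qquad\text{locally uniformly in }z.
\end{equation}
\end{theorem}

\begin{corollary}\label{c.iff}
For any positive sequences $A_n$ and $K_n$, we have $c^*(A_n,K_n)\to\infty$ if and only if $A_n\to\infty$ and $K_n/A_n\to\infty$.
\end{corollary}

Three comments are in order. First, when $\chi<1$, Theorem~\ref{t.main} shows that the exponent in Theorem~\ref{t.exist} is optimal. Second, for large $K$, the speed is not monotone in $A$. Indeed, $c_0$ is largest at $A=\sqrt{bK/\gamma}$ if $\chi>1$ and at $A\asymp K^{1/(1+\chi)}$ if $\chi<1$, and both values lie in the range of Theorem~\ref{t.main}. Third, our results concern traveling waves only. We do not prove that the pushed wave is unique or that it attracts solutions of the Cauchy problem.

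Let us describe the proof. The system has no comparison principle and its waves need not be monotone, so the lower bound must be proved without knowing the shape of the wave. Two things could invalidate the heuristics. A flat leading tail could consume part of the attractant, so that the band is lower than expected. This is not excluded, and we show that it only increases the speed. More seriously, the leak is smaller than the peak density by the factor $L(A)/A$, so the convergence to the band does not determine it. We recover it by following the wave across the whole range $1\lesssim a\lesssim A$ with barriers, which differ in the three cases of~\eqref{e.L}.

For existence, we shoot from $-\infty$ and allow $\rho$ to hit zero at a finite point. This produces, for \emph{every} $c>2$, either a wave or a ``truncated'' profile. We show that waves satisfy $c\ge(1-o(1))c_0$, while truncated profiles satisfy $c\le(1+o(1))c_0$. A pushed wave is found on the boundary between the two classes.

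\subsection{Related work}

\subsubsection{Bands without growth}
Keller and Segel~\cite{KS} introduced their model to explain the experiments of Adler~\cite{Adler}. Their bands rely on a sensitivity that is singular at $a=0$~\cite{KellerOdell}, and the speed is set by the number of cells, which is a free parameter. We refer to~\cite{Wang} for a survey. In~\eqref{e.GE} the singularity is removed, and growth selects one member of this family.

\subsubsection{Consumption and growth}
Traveling waves for models in which growth is fed by the consumed chemical were constructed in~\cite{AiHuangWang,AiWang}. The recent work~\cite{LNYT} allows general coefficients and a non-diffusing nutrient, and gives one necessary and one sufficient condition on the speed. Hassan, Shen, and Zhang~\cite{HSZ} considered logistic growth with linear sensing and uptake, and proved that spreading occurs at a finite speed no smaller than the Fisher-KPP speed. For the growth-expansion model itself, global existence and stabilization in bounded domains were studied in~\cite{Zhang}. None of these works gives the asymptotics of the speed.

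\subsubsection{Singular limits of waves}
In Sections~\ref{s.fast} and~\ref{s.law} we bound the speed by identifying the limits of arbitrary rescaled waves. This technique was used by Griette, Henderson, and Turanova~\cite{GHT} for a self-produced repellent. There the limiting problem has its own minimal speed. Here it admits every speed, and the selection comes from the lower order terms.

\subsubsection*{A summary of the regimes}
The table lists the behavior of $c^*$ given by our results.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Regime}&\textbf{Minimal speed}&\textbf{Reference}\\ \hline
$\chi>1$, \ $1\ll A\ll\sqrt K$&$\sim\sqrt{A/b}$&Theorem~\ref{t.main}; predicted in~\cite{NCH}\\ \hline
$\chi=1$, \ $A\gg 1$, \ $A/\log A\ll\sqrt K$&$\sim2\sqrt{A/d}\,/\log A$&Theorem~\ref{t.main}\\ \hline
$\chi<1$, \ $1\ll A\ll K^{1/(1+\chi)}$&$\sim A^{\chi/2}/\sqrt\beta$&Theorem~\ref{t.main}\\ \hline
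$1\ll A\ll K\ll A^2/L(A)$&$\sim\sqrt{K/(\gamma A)}$&Theorem~\ref{t.main}\\ \hline
$A\lesssim1$ or $K\lesssim A$&bounded&Corollary~\ref{c.iff}\\ \hline
\end{tabular}
\end{center}

\section{Some preliminary facts}\label{s.facts}

Consider a traveling wave. By~\eqref{e.limits} and interior estimates, $a'$ and $a''$, and then $\rho'$, vanish at $\pm\infty$. Integrating the second equation gives $cA=\int\rho a/(1+a)$, so $c>0$. We write $\rho=c^2u(z)$ and $a=v(z)$ with $z=c(x-ct)$, and we set
\[
\eps=\frac1{c^2},\qquad k=\eps K,\qquad f=\frac v{1+v},\qquad w=\log(1+v).
\]
In terms of the flux $J=u'+u-\chi uw'$, the wave solves
\begin{equation}\label{e.tw}\tag{TW}
u'=J-u+\chi uw',\qquad J'=-\eps u\Big(1-\frac uk\Big),\qquad dv''+v'=uf .
\end{equation}

An \emph{orbit} is a solution of~\eqref{e.tw} with $(u,J,v,v')\to(k,k,0,0)$ at $-\infty$ and $v>0$ near $-\infty$. We consider it on the maximal interval $(-\infty,\omega)$ on which it exists and $u>0$. There $v'>0$, because $e^{z/d}v'$ is increasing. We use the notation
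\[
m=dv'+v,\qquad\psi=\frac u{(1+v)^\chi},\qquad\theta=\frac u{1+v},\qquad p=\frac{v'}v,\qquad y=\frac Ju,\qquad Y=\frac J\psi .
\]
Direct computations give
\begin{gather}
m'=uf,\qquad\psi'+\psi=J(1+v)^{-\chi},\label{e.psi}\\
\theta'=f\theta\big((\chi-1)p-1\big)+\frac{J-\theta}{1+v},\qquad dp'=\theta-p-dp^2,\label{e.thetap}\\
y'=-\eps\Big(1-\frac uk\Big)+y(1-\chi w'-y),\qquad Y'\ge-\eps(1+v)^\chi+Y-Y^2.\label{e.y}
\end{gather}
The \emph{consumption} of the orbit is $\cA=\int_{-\infty}^\omega uf=m(\omega^-)$. A \emph{profile} is an orbit whose consumption is finite; we then denote it by $A$. Every traveling wave is a profile.

\begin{lemma}\label{l.riccati}
Let $g$ solve $g'=q_0(z)+q_1(z)g+q_2(z)g^2$ on a half-line. Suppose that the coefficients converge at the infinite end and that the limit of $q_2$ is not zero. Then $g$ converges there to a real root of the limiting polynomial.
\end{lemma}
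\begin{proof}
Remove small intervals around the real roots, if there are any. Far enough along the half-line, and outside these intervals, $g'$ has the sign of the limiting polynomial and $|g'|\ge\kappa(1+g^2)$ for some $\kappa>0$. Hence each endpoint is crossed at most once there. Since $g$ does not blow up, it eventually remains in one of the intervals.
\end{proof}

\begin{lemma}\label{l.profile}
Every profile satisfies $J\le k$ and $\psi\le k$, and one of the following holds.
\begin{enumerate}[(i)]
\item It is \emph{truncated}: $\omega<\infty$, $u(\omega)=0$, and $J(\omega)<0$.
\item It is a traveling wave: $\omega=\infty$ and $(u,J,v,v')\to(0,0,A,0)$. In this case $c\ge2$, and $y$ converges to one of $y_\pm=(1\pm\sqrt{1-4\eps})/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f$ increases along the profile, $u$ is integrable near $\omega$. Also, $v$ and $v'$ are bounded.

Suppose that $J>k$ somewhere. Then at some point $J>k$ and $J'>0$, so that $u>k$. The set $\{u>k,\ J>k\}$ is forward invariant, because $J'>0$ in it and $u'\ge J-u$. The integrability of $u$ then forces $\omega<\infty$. However, $(u+J)'\le(C+u/K)(u+J)$, so the solution stays bounded by Gr\"onwall's inequality. This contradicts the maximality of $\omega$. Thus $J\le k$, and $\psi\le k$ follows from~\eqref{e.psi}.

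Consequently, $u$ is bounded, $|J'|\le Cu$, and $J$ has a finite limit at $\omega$. If $\omega<\infty$, then $u(\omega)=0$ and $J(\omega)=u'(\omega)\le0$. Equality is impossible because $\{u=J=0\}$ is invariant. If $\omega=\infty$, then $u\to0$ because $u'$ is bounded. It follows that $v'\to0$ and $u'\to J(\infty)$, so $J(\infty)=0$. Lemma~\ref{l.riccati}, applied to $y$, gives the last claim.
\end{proof}

For a wave, $u'/u\to y(\infty)-1$. Hence a wave with $c>2$ is pushed exactly when $y\to y_-$. We call it \emph{flat} when $y\to y_+$.

We extend a truncated profile to $\R$ by setting $u=J=0$ beyond $\omega$ and continuing $v$ by its equation. The first equation of~\eqref{e.tw} then holds almost everywhere, and $v$ increases to $A$. With the convention that $J(\omega)=0$ for a wave, every profile satisfies the balance law
\begin{equation}\label{e.balance}
J(z)=J(\omega)+\eps\int_z^\infty u-\frac1K\int_z^\infty u^2\qquad\text{for }z<\omega,\qquad\text{where }J(\omega)\le0 .
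\end{equation}

\section{Construction of waves: proof of Theorem~\ref{t.exist}}

\begin{proposition}\label{p.shoot}
Fix $A,K>0$ and $2<c_1<c_2$.
\begin{enumerate}[(i)]
\item For each $c\in[c_1,c_2]$, there is a profile with speed $c$ and consumption $A$.
\item Suppose that, among profiles with consumption $A$, all those of speed $c_1$ are truncated and all those of speed $c_2$ are flat. Then there is a pushed wave with consumption $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step one: a family of orbits.}
The linearization of~\eqref{e.tw} at $(k,k,0,0)$ is block triangular, with characteristic polynomials $\mu^2+\mu-\eps$ and $d\mu^2+\mu-k$. Each has one positive and one negative root. The unstable space is thus a plane, and $(J-k,v)$ are coordinates on it. Fix $r>0$ small, uniformly in $c\in[c_1,c_2]$. For $\sigma\in[0,1]$, consider the solution that at $z=0$ lies on the local unstable manifold with
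\[
(J-k,v)=r(2\sigma-1,\sigma).
\]
It depends continuously on $(\sigma,c)$. On $(-\infty,0]$ we have $dv''+v'=\theta v$ with $\theta>0$. By the maximum principle, $v>0$ if $\sigma>0$ and $v\equiv0$ if $\sigma=0$.

Let $\cA(\sigma,c)\in[0,\infty]$ be the consumption. When $\sigma=1$ we have $J(0)>k$, so $\cA=\infty$ by Lemma~\ref{l.profile}. When $\sigma=0$, the solution lies on the unstable manifold of $u=k$ for the Fisher-KPP equation, and $J(0)<k$ rules out the branch on which $u>k$. It is therefore the classical monotone front, so $\cA=0$ and $(u,J,v')\to0$ at $+\infty$.

\textbf{Step two: $\cA$ is continuous.}
Lower semicontinuity follows from $\cA=\sup_{z<\omega}m(z)$ and continuous dependence. At a truncated profile, $u$ crosses zero transversally. Hence nearby orbits are truncated and $\cA$ is continuous there.

It remains to consider a solution with $\cA<\infty$ and $(u,J,v')\to0$. The linear system $u'=J-u$, $J'=-\eps u$ is exponentially stable, the remaining terms in these two equations are $O((u+v')u)$, and $dv''\le u-v'$. Thus there are $C,\kappa>0$ such that, if $u+|J|+v'\le\eta$ at a point $z_1$ and $\eta$ is small, then
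\begin{equation}\label{e.trap}
u+|J|\le C\eta\,e^{-\kappa(z-z_1)}\quad\text{and}\quad v'\le C\eta\qquad\text{on }[z_1,\omega).
\end{equation}
For $z_1$ large, this applies to all nearby orbits and gives $\cA\le m(z_1)+C\eta$. Upper semicontinuity follows, and the intermediate value theorem yields (i).

\textbf{Step three: the pushed wave.}
Flatness is also an open condition. Indeed, orbits near a flat wave satisfy~\eqref{e.trap} and $y(z_1)>1/2$. At $y=1/2$, we find from~\eqref{e.y} that $y'\ge1/4-\eps-C\eta>0$. Hence $y>1/2$ on $[z_1,\omega)$, and the orbit is flat by Lemma~\ref{l.profile}.

We use the Leray-Schauder continuation principle~\cite{LS} in the following form: if a continuous function on $[0,1]\times[c_1,c_2]$ is negative for $\sigma=0$ and positive for $\sigma=1$, then its zero set has a connected subset that meets both $\{c=c_1\}$ and $\{c=c_2\}$. Apply this to $\min\{\cA,2A\}-A$. In the resulting connected set, the truncated profiles and the flat waves form disjoint, nonempty, relatively open subsets. Some profile is in neither, and it is a pushed wave.
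\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exist}]
The bound $c\ge2$ is part of Lemma~\ref{l.profile}. If $c\ge2(1+A)^{\chi/2}$, take the profile given by Proposition~\ref{p.shoot}. We have $Y(-\infty)=1$ and, by~\eqref{e.y}, $Y'>0$ whenever $Y=1/2$. Thus $J>0$ on $(-\infty,\omega)$, and the profile is not truncated.
\end{proof}

\section{The fast wave regime: the band and the leak}\label{s.fast}

Fix $\delta\in(0,1)$ with $(1+\delta)^\chi\le2$. We consider profiles with $A\geq 1$, translated so that
\begin{equation}\label{e.normalization}
v(0)=\delta .
\end{equation}
The constants $C$ may depend on $\delta$, but not on $A$, $K$, or $c$. Since $f\ge\delta/2$ for $z\ge0$,
\begin{equation}\label{e.mass}
\int_0^zu\le Cm(z)\le CA\qquad\text{for }z\ge0.
\end{equation}
Also, $u'\ge J-u$ implies that $u(z+s)\ge e^{-1}u(z)-\sup_{[0,\infty)}J_-$ for $z\ge0$ and $s\in[0,1]$, where $J_-=\max\{-J,0\}$. Integrating in $s$ gives
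\begin{equation}\label{e.sup}
\sup_{[0,\infty)}u\le C\Big(A+\sup_{[0,\infty)}J_-\Big).
\end{equation}

\subsection{Preliminary lemmas: estimates behind and ahead of the threshold}

\begin{lemma}\label{l.wake}
Every profile satisfies $J\le(1+\eps)u$ for $z\le0$, $z<\omega$. Moreover, there are $\eps_0,C_0>0$, independent of $\delta$, with the following property. If $\eps\le\eps_0$, then $\omega>0$ and, on $(-\infty,0]$, we have $J>0$, $|J'|\le4\eps J$, and
\begin{equation}\label{e.wake}
\Big|\frac QJ-1\Big|\le C_0(\delta+\eps)\qquad\text{for each }Q\in\{u,\ \psi,\ \theta,\ p+dp^2\}.
\end{equation}
\end{lemma}
\begin{proof}
For $z\le0$ we have $u\le2\psi\le2k$. Hence~\eqref{e.y} gives $y'\le\eps+y(1-y)$ where $y>0$. The right side is negative at $y=1+\eps$ and $y(-\infty)=1$, so $y\le1+\eps$. Similarly, $Y'\ge-2\eps+Y-Y^2$, which is positive at $Y=1-4\eps$ if $\eps<1/8$. Thus $Y\ge1-4\eps$. It follows that $J>0$, $\omega>0$, and $|J'|\le\eps u\le4\eps J$. Since $u$, $\psi$, and $\theta$ agree up to factors $1+O(\delta)$, we obtain~\eqref{e.wake} for these three functions.

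Let $g=(p+dp^2)/J$. By Lemma~\ref{l.riccati} and the positivity of $p$, we have $g(-\infty)=1$. By~\eqref{e.thetap},
\[
g'=\frac{1+2dp}d\Big(\frac\theta J-g\Big)-\frac{J'}Jg .
\]
Therefore $g'<0$ when $(1-4d\eps)g>\theta/J$, and $g'>0$ when $(1+4d\eps)g<\theta/J$. This gives~\eqref{e.wake} for $p+dp^2$.
\end{proof}

\begin{lemma}\label{l.bounds}
If $\eps\le\eps_0$, then $|J|\le C\eps A$ and $u\le CA$ on $[0,\infty)$, and $u\le C\eps Ae^{4\eps|z|}$ on $(-\infty,0]$. In addition,
\begin{equation}\label{e.L1L2}
\frac1K\int_0^\infty u^2\le\eps\int_0^\infty u,\qquad m(0)\le C\sqrt A,\qquad\Big|\int_0^\infty u-A\Big|\le CA^{2/3}.
\end{equation}
\end{lemma}
\begin{proof}
Since $J(0)>0$, the balance law~\eqref{e.balance} gives the first inequality in~\eqref{e.L1L2} and $J(0)\le\eps\int_0^\infty u$. Together with~\eqref{e.mass}, these bound $J(0)$ and $\int_0^\omega|J'|$ by $C\eps A$. The bounds on $u$ follow from~\eqref{e.sup} and Lemma~\ref{l.wake}.

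In particular, $v''\le CA$ on $[-1,\infty)$. For $z\ge0$ and $h=\sqrt{v(z)/A}\le1$, we find $v(z)\ge\int_{z-h}^zv'\ge hv'(z)-CAh^2$. Hence $m\le C\sqrt{Av}$ on $[0,\infty)$. Finally,
\[
\int_0^\infty u=A-m(0)+\int_0^\infty\frac u{1+v}.
\]
We split the last integral at the point where $v=A^{1/3}$. By~\eqref{e.mass}, each part is at most $CA^{2/3}$.
\end{proof}

\subsection{Convergence to the band}
For the rest of this section, we consider a sequence of profiles with
\begin{equation}\label{e.sequence}
A_n\to\infty\qquad\text{and}\qquad\eps_n\to0 .
\end{equation}
No assumption is made on $K_n$. We set $U_n=u_n/A_n$ and $V_n=v_n/A_n$, and we often drop the index. By Lemma~\ref{l.bounds}, $U_n\le C$ on $[0,\infty)$ and $U_n\to0$ uniformly on $[-T,0]$ for every $T$.

\begin{lemma}\label{l.local}
Suppose that $z_n\ge0$ and $\liminf U_n(z_n)>0$. Along a subsequence, $(U_n,V_n)(z_n+\cdot)$ converges in $C^0_{\rm loc}\times C^1_{\rm loc}$ to a translate of $\alpha(U_*,V_*)$, for some $\alpha\in(0,1]$.
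\end{lemma}
\begin{proof}
We first show that $U_n$ is small wherever $V_n$ is small. Fix $\kappa>0$ and suppose that $U_n(z)\ge\kappa$ at some $z\ge0$. As long as $u\ge|J|$, we have $u'\ge(\chi w'-2)u$. Since $|J|\le C\eps A$, it follows for $n$ large that
\[
U_n(z+s)\ge e^{-2}\kappa\Big(\frac{1+v(z+s)}{1+v(z)}\Big)^\chi\qquad\text{for }s\in[0,1].
\]
Thus $dV_n''+V_n'\ge\kappa/C$ on $[z,z+1]$, so that $V_n(z+1)\ge\kappa/C$. Using this and $U_n(z+1)\le C$ in the display, we find $\kappa'>0$, independent of $n$ and $z$, such that for $n$ large
\begin{equation}\label{e.UV}
z\ge0\ \text{ and }\ U_n(z)\ge\kappa\qquad\Longrightarrow\qquad V_n(z)\ge\kappa' .
\end{equation}

We have $0\le V_n\le1$ and $0\le V_n'\le1/d$, and the translates of $V_n''$ are locally bounded. Hence a subsequence of the translates converges in $C^1_{\rm loc}$ to a nondecreasing $V$, and $V(0)>0$ by~\eqref{e.UV}. On compact subsets of the interval $\{V>0\}$, we have $f\to1$, $w'\to V'/V$, and $J/A\to0$. Along a further subsequence, $U_n$ thus converges there to a solution of $U'=(\chi V'/V-1)U$. That is, $U=Be^{-z}V^\chi$, with $B>0$. By~\eqref{e.UV}, the convergence to $Be^{-z}V^\chi$ is locally uniform on all of $\R$. In the limit, $dV''+V'=U$. Since $U$ is bounded, $V(-\infty)=0$. With $\alpha=V(\infty)$, the pair $(U,V)/\alpha$ is a band, and Lemma~\ref{l.band} finishes the proof.
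\end{proof}

\begin{proposition}\label{p.band}
Along a subsequence, there is $\alpha\in[0,1]$ such that $\int_0^\infty U_n^2\to\gamma\alpha^2$. If $\alpha>0$, then $(U_n,V_n)$ converges locally uniformly to $\alpha(U_*,V_*)$ after translation. If each profile is truncated or pushed, then $\alpha=1$.
\end{proposition}
\begin{proof}
If $\sup_{[0,\infty)}U_n\to0$, we take $\alpha=0$, and $\int_0^\infty U_n^2\to0$ by~\eqref{e.mass}. Otherwise, we apply Lemma~\ref{l.local} at points $z_n$ where $U_n$ is bounded below. We claim that
\begin{equation}\label{e.onebump}
\lim_{T\to\infty}\limsup_{n\to\infty}\ \sup\{U_n(z):z\ge0,\ |z-z_n|\ge T\}=0 .
\end{equation}
If not, Lemma~\ref{l.local} applies along two sequences of points whose distance diverges. By~\eqref{e.UV} and monotonicity, $V_n$ is bounded below to the right of the left one. This is impossible, since the limit of $V_n$ around the right one vanishes at $-\infty$. From~\eqref{e.onebump} and~\eqref{e.mass}, we obtain $\int_0^\infty U_n^2\to\gamma\alpha^2$.

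Now suppose that the profiles are truncated or pushed and that $\alpha<1$. Define $\zeta_n\in(0,\omega)$ by $m(\zeta_n)=(1+\alpha)A/2$. If $\alpha>0$, then $\zeta_n-z_n\to+\infty$, because $dV_*'+V_*\le1$. In either case, $U_n\to0$ uniformly on $[\zeta_n-T,\infty)$ for each $T$. Since
\[
V_n'(z)\le\frac{e^{-T/d}}d+\sup_{[z-T,z]}U_n,
\]
we see that $V_n'\to0$ uniformly on $[\zeta_n,\infty)$, and so $V_n(\zeta_n)\to(1+\alpha)/2$. Hence $\chi w'\le1/4$ on $[\zeta_n,\infty)$ for $n$ large.

Let $M(z)=\int_z^\infty u$ and $q=u/M$. By~\eqref{e.balance}, $J\le\eps M$, and therefore
\[
q'\le q^2-\tfrac34q+\eps\qquad\text{on }[\zeta_n,\omega).
\]
As $M(\zeta_n)\ge(1-\alpha)A/2$, we have $q(\zeta_n)\to0$. The right side is negative at $q=1/4$, so $q\le1/4$ and $M(z)\ge M(\zeta_n)e^{-(z-\zeta_n)/4}$ on $[\zeta_n,\omega)$. This is a contradiction: $M(\omega)=0$ for a truncated profile, and $M=O(e^{-z/2})$ for a pushed wave.
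\end{proof}

\subsection{The size of the leak}
Let $\underline Q$ and $\overline Q$ be the smallest and the largest of the values of $J$, $\psi$, $\theta$, and $p+dp^2$ at $z=0$.

\begin{proposition}\label{p.leak}
Under~\eqref{e.sequence}:
\begin{enumerate}[(i)]
\item $\limsup\underline Q/L(A)\le1$;
\item if each profile is truncated or pushed, then $\liminf\overline Q/L(A)\ge1$.
\end{enumerate}
\end{proposition}

The case $\chi<1$ uses an elementary fact, which is proved in Section~\ref{s.technical}.

\begin{lemma}\label{l.edge}
Let $\chi<1$ and $\kappa>0$. If $V\in C^2([0,1])$ satisfies $V>0$, $V'\ge0$, and $dV''+V'\ge\kappa V^\chi$ on $(0,1)$, then $V(s)\ge\kappa's^{2/(1-\chi)}$ on $[0,1]$, where $\kappa'>0$ depends only on $\kappa$, $\chi$, and $d$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p.leak}]
We pass to subsequences freely and take $n$ large. From $J'\ge-\eps u$ and~\eqref{e.mass},
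\begin{equation}\label{e.Jlow}
J\ge J(0)-C\eps m\qquad\text{on }[0,\omega).
\end{equation}
In the setting of (ii), we have $\alpha=1$ in Proposition~\ref{p.band}, so~\eqref{e.L1L2} yields $A/K\le C\eps$. Hence $J'\le u^2/K\le C\eps u$, and
\begin{equation}\label{e.Jup}
J\le J(0)+C\eps m\qquad\text{on }[0,\omega).
\end{equation}
Note also that $m/(1+v)=f(1+dp)$.

\medskip\noindent\textbf{Case one: $\chi>1$.}
Let $\lambda=1/(\chi-1)$, so that $b=\lambda+d\lambda^2$. If (i) fails, there are constants $P>\lambda$ and $\Theta$ with $P+dP^2<\Theta<\underline Q$. Then $\theta>\Theta$ and $p>P$ at $z=0$, and we claim that this persists. If $p=P$ and $\theta\ge\Theta$, then $p'>0$ by~\eqref{e.thetap}. If $\theta=\Theta$ and $p\ge P$, then~\eqref{e.thetap} and~\eqref{e.Jlow} give
\[
\theta'\ge f\Big[\Theta\big((\chi-1)p-1\big)-C\eps(1+dp)\Big]+\frac{J(0)-\Theta}{1+v}>0 .
\]
Here we used that $((\chi-1)p-1)/(1+dp)$ has a positive lower bound for $p\ge P$. Thus $\theta>\Theta$ on $[0,\omega)$, which is impossible because $\theta\to0$ at $\omega$.

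If (ii) fails, there are constants $P\in(0,\lambda)$ and $\Theta$ with $\overline Q<\Theta<P+dP^2$. The same argument with~\eqref{e.Jup} shows that $\theta<\Theta$ and $p<P$ on $[0,\omega)$. By Proposition~\ref{p.band}, $U_*/V_*\le\Theta<b$. This contradicts Lemma~\ref{l.band}(i).

\medskip\noindent\textbf{Case two: $\chi<1$.}
Since $m=dv'+v$ and $v<A$, we have $\int_0^ze^{s-z}m(1+v)^{-\chi}\,ds\le CA^{1-\chi}$. By~\eqref{e.psi} and~\eqref{e.Jlow},
\[
\psi(z)\ge\psi(0)e^{-z}-C\eps A^{1-\chi}\qquad\text{on }[0,\omega).
\]
If (i) fails, there is thus $\beta'>\beta$ such that $\omega>1$ and $\psi\ge\beta'A^{1-\chi}e^{-z}$ on $[0,1]$. In other words, $U_n\ge\beta'e^{-z}V_n^\chi$ there. As $f\ge\delta/2$, Lemma~\ref{l.edge} gives $V_n(s)\ge\kappa's^{2/(1-\chi)}$ on $[0,1]$. We may therefore apply Lemma~\ref{l.local} with $z_n=1$. Since $V_n(0)\to0$, the limit $V$ of $V_n$ is positive exactly on $(0,\infty)$, so the limit of $(U_n,V_n)$ is $(U,V)=\alpha(U_*,V_*)$, with no translation. But then $U=\alpha^{1-\chi}\beta e^{-z}V^\chi$ with $\alpha\le1$, which contradicts $\beta'>\beta$.

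For (ii), we use~\eqref{e.Jup} instead and find $\psi\le\overline Q+C\eps A^{1-\chi}$ on $[0,\omega)$. By Proposition~\ref{p.band}, a translate of $\psi/A^{1-\chi}$ converges to $U_*/V_*^\chi=\beta e^{-s}$ at each $s>0$. Letting $s\to0$ proves (ii).

\medskip\noindent\textbf{Case three: $\chi=1$.}
Now $\theta'+\theta=J/(1+v)$. Let $\Lambda=\log A$, and note that $\int_0^zp\le\Lambda+C$. By~\eqref{e.Jlow},
\[
\theta(z)\ge\theta(0)e^{-z}-C\eps\Lambda\qquad\text{on }[0,\omega).
\]
If (i) fails, there are constants $\ell'>\ell>1/2$ with $\underline Q\ge d(\ell'\Lambda)^2$. Choose $T$ so that $2\ell(1-e^{-T/2})>1$, and let $\underline p=\ell\Lambda e^{-z/2}$. For $n$ large, we have $\omega>T$, $\underline p(0)<p(0)$, and
\[
d\underline p'+\underline p+d\underline p^2\le d\ell^2\Lambda^2e^{-z}+C\Lambda<\theta\qquad\text{on }[0,T].
\]
Hence $p\ge\underline p$ on $[0,T]$ and $\log v(T)\ge\log\delta+2\ell(1-e^{-T/2})\Lambda>\Lambda$. This contradicts $v<A$.

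If (ii) fails, there are constants $0<\ell'<\ell<1/2$ with $\overline Q\le d(\ell'\Lambda)^2$. Choose $\sigma\in(0,1)$ so that $\kappa:=2\ell(1+\sigma)/(1-\sigma)<1$. Define $z_1$ by $v(z_1)=\Lambda^2$ and, for a large constant $R$, set
\[
\bar\theta=\max\big\{d\ell^2\Lambda^2e^{-(1-\sigma)(z-z_1)_+},\,R\big\}\qquad\text{and}\qquad\bar p=(1+\sigma)\sqrt{\bar\theta/d}.
\]
We claim that, with either one-sided derivative at the corners,
\begin{equation}\label{e.barrier}
\bar\theta'+\bar\theta>\frac{J(0)}{1+v}+C\eps(1+d\bar p)\qquad\text{and}\qquad d\bar p'+\bar p+d\bar p^2>\bar\theta\qquad\text{for }z\ge0 .
\end{equation}
For $z\le z_1$, the first inequality holds because $\bar\theta-J(0)\ge d(\ell^2-\ell'^2)\Lambda^2$ and $\bar p=O(\Lambda)$. For $z\ge z_1$, it holds for $R$ large because $\bar\theta'+\bar\theta\ge\sigma\bar\theta$ and $J(0)/(1+v)\le d$. The second holds for $R$ large because $\bar p'\ge-\bar p/2$ and $d\bar p^2=(1+\sigma)^2\bar\theta$. The choice of $R$ does not depend on $n$.

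We have $\theta<\bar\theta$ and $p<\bar p$ at $z=0$. By~\eqref{e.thetap}, \eqref{e.Jup}, and~\eqref{e.barrier}, there is no first point of contact, so these inequalities hold on $[0,\omega)$. Integrating $\bar p$ from $z_1$, we see that $\log v\le2\log\Lambda+\kappa\Lambda$ at all points of $[0,\omega)$ where $\bar\theta>R$. Thus $\theta\le R$ wherever $v>\Lambda^2A^\kappa$. By Proposition~\ref{p.band}, $U_*/V_*\le R$, which contradicts Lemma~\ref{l.band}(ii).
\end{proof}

\section{The speed law: proof of Theorem~\ref{t.main}}\label{s.law}

\begin{proposition}\label{p.speed}
Consider profiles with $A_n\to\infty$, $c_n\to\infty$, and arbitrary $K_n>0$.
\begin{enumerate}[(i)]
\item If they are traveling waves, then $\liminf c_n/c_0(A_n,K_n)\ge1$.
\item If they are truncated or pushed, then $\limsup c_n/c_0(A_n,K_n)\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Pass to a subsequence along which $\eps c_0^2=(c_0/c)^2$ has a limit in $[0,\infty]$, and fix $\delta$ with $C_0\delta<1$. Evaluating~\eqref{e.balance} at $z=0$ and using~\eqref{e.L1L2} and Proposition~\ref{p.band}, we obtain, along a further subsequence,
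\[
\eps\,(1+o(1))=\frac{J(0)}A+\big(\gamma\alpha^2+o(1)\big)\frac AK-\frac{J(\omega)}A .
\]
In case (i), $J(\omega)=0$ and $\alpha\le1$. Moreover,~\eqref{e.wake} and Proposition~\ref{p.leak} give $J(0)\le(1+o(1))L(A)/(1-C_0\delta)$. Hence $\lim\eps c_0^2\le1/(1-C_0\delta)$. In case (ii), $J(\omega)\le0$, $\alpha=1$, and $J(0)\ge(1-o(1))L(A)/(1+C_0\delta)$. Hence $\lim\eps c_0^2\ge1/(1+C_0\delta)$. Since $\eps c_0^2$ does not depend on $\delta$, we conclude by letting $\delta\to0$.
\end{proof}

To apply this to all waves, we must exclude bounded speeds. The next lemma is proved in Section~\ref{s.technical}.

\begin{lemma}\label{l.diverge}
For any sequence of traveling waves with $A_n\to\infty$ and $K_n/A_n\to\infty$, we have $c_n\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Note that $c_0\to\infty$ as $A\to\infty$ and $K/A\to\infty$. We claim that, for $N$ large, $(1-\tau)c_0>2$ and:
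\begin{enumerate}[(a)]
\item every traveling wave has $c>(1-\tau)c_0$;
\item every truncated profile and every pushed wave has $c<(1+\tau)c_0$.
\end{enumerate}
Otherwise, there is a sequence of counterexamples with $A_n\to\infty$ and $K_n/A_n\to\infty$. Their speeds diverge, by Lemma~\ref{l.diverge} for (a) and because $c_n\ge c_0$ for (b). This contradicts Proposition~\ref{p.speed}.

Part (i) is (a). For $c\ge(1+\tau)c_0$, the profile from Proposition~\ref{p.shoot}(i) is not truncated, by (b), and this proves (ii). By (a) and (b), Proposition~\ref{p.shoot}(ii) applies with $c_1=(1-\tau)c_0$ and $c_2=(1+\tau)c_0$, and (iii) follows. Finally, by Lemma~\ref{l.diverge} and Proposition~\ref{p.band}, every subsequence of the waves in~\eqref{e.shape} has a further subsequence that converges to $(U_*,V_*)$ after translation. Fixing the translation by matching the level $1/2$ of $V_n$ and $V_*$ gives~\eqref{e.shape}.
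\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.iff}]
One implication follows from Theorem~\ref{t.main}. Conversely, suppose that $c^*_n:=c^*(A_n,K_n)\to\infty$. Then $A_n\to\infty$ by Theorem~\ref{t.exist}. The profiles of speed $c_n^*/2$ given by Proposition~\ref{p.shoot} are truncated, so $c_0(A_n,K_n)\to\infty$ by Proposition~\ref{p.speed}(ii). Since $c_0^2\le K/(\gamma A)$, the proof is complete.
\end{proof}

\section{Proofs of technical lemmas}\label{s.technical}

\subsection{Divergence of the speed: Lemma~\ref{l.diverge}}
\begin{proof}
Suppose that $\eps_n\ge\eps_1>0$ along a subsequence, and let the constants depend on $\eps_1$. Recall that $\eps\le1/4$. We use the normalization~\eqref{e.normalization}. By~\eqref{e.balance} and~\eqref{e.mass}, $J_-\le C(A/K)\sup_{[0,\infty)}u$ on $[0,\infty)$. Since $A/K\to0$, the estimate~\eqref{e.sup} yields $u\le CA\le k/2$ there. Hence
\begin{equation}\label{e.Jpos}
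J(z)\ge\frac\eps2\int_z^\infty u\ge\frac\eps2\big(A-m(z)\big)>0\qquad\text{for }z\ge0 .
\end{equation}
By~\eqref{e.psi}, $\psi(z)\ge\psi(0)e^{-z}$ for $z\ge0$. Using the first claim of Lemma~\ref{l.wake}, we find
\[
3\psi(0)\ge(1+\eps)u(0)\ge J(0)\ge\frac\eps2\,\psi(0)\int_0^\infty e^{-z}(1+v)^\chi\,dz .
\]
As $v$ is increasing, $v(3)\le C$, and so $m(2)\le\int_2^3m\le(1+d)v(3)\le C$. By~\eqref{e.Jpos}, $J\ge A/C$ on $[0,2]$ for $n$ large. Then $u'\ge J-u$ gives $u\ge A/C$ on $[1,2]$. Thus $m(2)\ge\int_1^2uf\to\infty$, a contradiction.
\end{proof}

\subsection{The band: Lemmas~\ref{l.edge} and~\ref{l.band}}
\begin{proof}[Proof of Lemma~\ref{l.edge}]
The function $W=e^{s/d}V'$ satisfies $dW'\ge\kappa V^\chi>0$ and $W\ge V'$. Hence $V$ is strictly increasing and $dWW'\ge\kappa V^\chi V'$. It follows that
\[
C\,(V')^2\ge V^{1+\chi}-V(0)^{1+\chi}\ge\big(V-V(0)\big)^{1+\chi},
\]
and the claim follows by integration.
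\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.band}]
For any band, $dV'+V$ is nondecreasing and has bounded averages over unit intervals, so $U$ is integrable. The boundedness of $U$ will be clear in each case.

\medskip\noindent\textbf{Case one: $\chi>1$.}
A band has $V>0$, by uniqueness for~\eqref{e.band}, and $V'>0$. The functions $\theta=U/V$ and $p=V'/V$ are positive and solve
\[
\theta'=\theta\big((\chi-1)p-1\big),\qquad dp'=\theta-p-dp^2 .
\]
This system is cooperative, and its only positive equilibrium is the saddle $(b,\lambda)$, where $\lambda=1/(\chi-1)$. The quadrants $S_+=\{\theta\ge b,\ p\ge\lambda\}$ and $S_-=\{\theta\le b,\ p\le\lambda\}$ are forward invariant, so the two remaining open quadrants are backward invariant.

The band avoids $S_+$ because $\theta(+\infty)=0$. If $\theta>b$ and $p<\lambda$ at some $z_1$, then $dp'\ge\theta(z_1)-b>0$ for all $z\le z_1$, and $p$ cannot remain positive. If $\theta<b$ and $p>\lambda$ at $z_1$, then $p'\le-(p-\lambda)^2$ for $z\le z_1$, and $p$ blows up backward. Hence the band stays in $S_-$, where $\theta$ is nonincreasing. At $-\infty$, $\theta$ has a positive limit and $p$ converges by Lemma~\ref{l.riccati}. The limit is an equilibrium, so it is $(b,\lambda)$. The band is therefore the branch of the unstable manifold that enters $S_-$, which proves uniqueness and (i).

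Conversely, this branch stays in $S_-\cap\{\theta,p>0\}$. Along it, $\theta$ decreases to a limit below $b$, so $p$ converges to a limit below $\lambda$. Thus $\theta$ decays exponentially and $p$ is integrable at $+\infty$. Then $V=\exp(-\int_z^\infty p)$ and $U=\theta V$ form a band.

\medskip\noindent\textbf{Case two: $\chi=1$.}
Equation~\eqref{e.band} is linear, and a change of $B$ is a translation. With $s=2\sqrt{B/d}\,e^{-z/2}$, its solutions are spanned by $s^{1/d}I_{1/d}(s)$ and $s^{1/d}K_{1/d}(s)$, where $I_{1/d}$ and $K_{1/d}$ are the modified Bessel functions. The first is unbounded. The second is positive and decreasing in $s$, has a finite limit at $s=0$, and decays exponentially as $s\to\infty$. This gives existence and uniqueness, and (ii) holds because $U/V=Be^{-z}$.

\medskip\noindent\textbf{Case three: $\chi<1$.}
If a band were positive everywhere, Lemma~\ref{l.edge} would bound $V(z+1)$ from below uniformly in $z\le0$. Since $V(-\infty)=0$, we may therefore translate so that $\{V>0\}=(0,\infty)$. Then
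\[
V(z)=B\int_0^z\big(1-e^{-(z-s)/d}\big)e^{-s}V(s)^\chi\,ds=:(T_BV)(z)\qquad\text{for }z>0 .
\]
By monotonicity, $V\le B\min\{1,z^2/d\}V^\chi$. Together with Lemma~\ref{l.edge}, this shows that $V$ is bounded above and below by positive multiples of $\min\{z,1\}^{2/(1-\chi)}$.

The continuous functions on $(0,\infty)$ with this property form a complete space under Thompson's metric $\sup|\log(V/\tilde V)|$~\cite{Thompson}. The map $T_B$ preserves this space, is order preserving, and is homogeneous of degree $\chi$. It is thus a contraction with ratio $\chi$. Its unique fixed point $V_B$ is increasing, and its extension by zero is a $C^2$ solution of~\eqref{e.band}. By homogeneity, $V_B=B^{1/(1-\chi)}V_1$. Hence there is exactly one value $B=\beta$ for which $V_B(+\infty)=1$.
\end{proof}

\end{document}
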